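# A short proof of the characterization of skip-free Hunt processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Li proved that skip-free Hunt processes on natural scale are exactly the quasidiffusions without killing inside. He also proved that a regular Dirichlet form belongs to a skip-free Hunt process exactly when it is strictly irreducible and strongly local-like, and he identified the form. We give short proofs of both theorems in full generality. They rest on one exit property and one ordinary differential equation for the resolvent, which covers all boundary behaviours at once.

## 1. Statements and background

### 1.1 The state space

Let $E\subset[-\infty,\infty]$ have endpoints $l=\inf E<r=\sup E$, and assume that $E\cup\{l,r\}$ is closed. Theorem A below concerns subsets of $\mathbb R$, and Theorem B is invariant under increasing homeomorphisms. So we assume $E\subset\mathbb R$ without loss of generality.

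Let $J$ be the open interval whose left end is $l$ if $l\notin E$ and $-\infty$ otherwise, and whose right end is $r$ if $r\notin E$ and $+\infty$ otherwise. Then $E$ is closed in $J$. The components of $J\setminus E$ are the *gaps*. They consist of bounded gaps $(a_k,b_k)$, together with $(-\infty,l)$ if $l\in E$ and $(r,\infty)$ if $r\in E$.

For $u:E\to\mathbb R$, let $\bar u$ be its extension to $J$ by linear interpolation on bounded gaps and by the constants $u(l)$, $u(r)$ on unbounded gaps.

A *window* is an interval of one of the forms
$$(a,b),\qquad (-\infty,b)\ \text{ if } l\in E,\qquad (a,\infty)\ \text{ if } r\in E,$$
with finite endpoints in $E$. For a window $I$, let $K_I$ be the compact set consisting of $E\cap I$ and the finite endpoints of $I$. Gaps are windows, and so are nonempty intersections of two windows. The sets $E\cap I$ form a base of the topology of $E$.

### 1.2 The processes

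Let $X$ be a Hunt process on $E$ with cemetery $\partial$, lifetime $\zeta$ and resolvent $R_\alpha$. Thus $X$ is strong Markov, càdlàg and quasi-left-continuous in the one-point compactification $E\cup\{\partial\}$. Almost surely, its path on $[0,t]$ is relatively compact in $E$ for every $t<\zeta$ [2, I.9]. Functions on $E$ are set to $0$ at $\partial$. Put
$$T_y=\inf\{t\ge0:X_t=y\},\qquad \tau_I=\inf\{t\ge0:X_t\notin I\},\qquad h_I(x)=\mathbf E_x\tau_I .$$
(Li takes infima over $t>0$. The remark ending §4 shows that this makes no difference.)

Following [9], $X$ is a *skip-free Hunt process* (SFH) if the following hold for every starting point $x$.

- **(SF)** A.s., for all $0<t<\zeta$, no point of $E$ lies strictly between $X_{t-}$ and $X_t$.
- **(SR)** $\mathbf P_x(T_y<\infty)>0$ for all $y\in E$.
- **(SK)** $X_{\zeta-}=\partial$ a.s. on $\{\zeta<\infty\}$.

A *scale function* is a continuous, strictly increasing $s:E\to\mathbb R$ such that
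$$\mathbf P_x(T_b<T_a)=\frac{s(x)-s(a)}{s(b)-s(a)}\qquad(a<x<b\text{ in }E).\tag{1}$$
If $s(x)=x$, the process is on *natural scale*. Its *speed measure* $\mu$ is then defined by
$$\mu=-\tfrac12\bar h_I''\quad\text{on each window } I,\tag{2}$$
in the sense of distributions. This includes the four boundary cases of [9, §2.3]. For general $s$, the speed measure is the pull-back of that of $s(X)$. Multiplying $s$ by $c>0$ divides it by $c$. We prove the existence of $s$ and $\mu$ in §§2–3.

Now let $\mu$ be any Radon measure on $E$ with full support. Let $W$ be Brownian motion, with occupation densities $L_t^y$ and exit time $\sigma$ from $J$. The *quasidiffusion* $Y^\mu$ is defined by
$$A_t=\int_E L^y_{t\wedge\sigma}\,\mu(dy),\qquad \gamma_t=\inf\{t':A_{t'}>t\},\qquad Y^\mu_t=W_{\gamma_t}\quad(t<\zeta:=A_\sigma).$$

This is the quasidiffusion of [9] with $E_m=E$, $m|_E=2\mu$ and condition (QK). Indeed, the local time there is $L/2$, and (QK) says that the interval $(l_0,r_0)$ there is $J$. The clock there equals $A$ before $\sigma$. It is infinite after $\sigma$, because $m$ has infinite mass in every neighbourhood of a finite end of $J$.

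**Theorem A** (Li [9, Theorem 4.1]). *The process $Y^\mu$ is an SFH on natural scale with speed measure $\mu$. Every SFH on $E$ on natural scale with speed measure $\mu$ has the same transition function as $Y^\mu$.*

### 1.3 The forms

A *strong neighbour* of a compact set $K\subset E$ is an open subset of $E$ that contains $K$ and both endpoints of every bounded gap having an endpoint in $K$. A regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E,\mu)$ is

- *strongly local-like* if $\mathcal E(f,g)=0$ whenever $f,g\in\mathcal F$ have compact support and $g$ is constant on a strong neighbour of $\operatorname{supp}f$;
- *strictly irreducible* if it is irreducible and each point of $E\cap\{l,r\}$ has positive capacity.

**Theorem B** (Li [9, Theorem 5.3]). *Let $\mu$ be a fully supported Radon measure on $E$. A regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E,\mu)$ is associated with an SFH if and only if it is strictly irreducible and strongly local-like.*

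*In that case $\mu$ is the speed measure for some scale function $s$. The domain $\mathcal F$ consists of the functions $u=F\circ s\in L^2(E,\mu)$ such that*

- *$F$ is locally absolutely continuous on the convex hull of $s(E)$, with $F'\in L^2$;*
- *$u(x)\to0$ as $x\to j$, for each $j\in\{l,r\}\setminus E$ at which $s$ has a finite limit.*

*With $du/ds=F'\circ s$, and $ds$ the pull-back of Lebesgue measure on $s(E)$,*
$$\mathcal E(u,u)=\frac12\int_E\Big(\frac{du}{ds}\Big)^2ds+\frac12\sum_k\frac{(u(b_k)-u(a_k))^2}{s(b_k)-s(a_k)}.\tag{3}$$

### 1.4 Previous work and what is new

For intervals, Theorem A is classical [6], and the Dirichlet form is identified in [4]. Quasidiffusions originate in the theory of strings [7], and their forms appear in [8, 10]. Bhamidi, Evans, Peled and Ralph [1] characterize a particular skip-free martingale on a closed set.

The only proofs of Theorems A and B in full generality that I know are Li's [9], with an earlier version of Theorem A in [10].

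- His proof of Theorem A uses the semimartingale decomposition of quasidiffusions [3], a computation of their semimartingale local times, and the Itô–Tanaka–Meyer formula. It also uses the Revuz correspondence, the Blumenthal–Getoor–McKean theorem, and the time-change theory of Dirichlet forms.
- His proof of Theorem B uses Theorem A, the computation of a trace form in [10], the Beurling–Deny decomposition, a Stone–Weierstrass argument for the jump measure, and the Lévy system.

The contribution here is a proof that needs none of these tools and no result of [9, 10]. It has three ingredients.

1. (SF) and (SK) together say just that $X$ leaves each window through an endpoint. For a strongly local-like form, this follows from one orthogonal projection.
2. The extended resolvent $\overline{R_\alpha f}$ solves one differential equation on $J$ with one boundary condition. Uniqueness follows from convexity.
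3. The resolvent of the form (3) solves the same problem. This identifies the form and its domain without using Brownian motion.

Several ideas are borrowed. Finding a generator from Dynkin's formula and concavity is the classical method for diffusions; see [6] and [11, VII.3]. Li uses the extension $\bar u$ for mean exit times. The projection argument adapts the standard proof that local forms have continuous paths [5, §4.5]. Uniqueness of the symmetrizing measure is due to Ying and Zhao [12], and we include the short argument. The textbook facts we need are stated where they are used.

## 2. The exit property and the scale

Consider the following property.

**(Ex)** For every window $I$ and $x\in E\cap I$, we have $X_{\tau_I}\in K_I$, $\mathbf P_x$-a.s. on $\{\tau_I<\infty\}$.

By right-continuity, $X_{\tau_I}$ is then a finite endpoint of $I$.

**Lemma 1.** *Let $X$ be a Hunt process on $E$.*

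*(a) Assume (SF), and let $x<y$ in $E$. Then $\mathbf P_x$-a.s. $X$ does not enter $[y,\infty)$ before $T_y$. If $x<y_n\uparrow y$ in $E$, then $T_{y_n}\uparrow T_y$ a.s. The mirror statements hold for $x>y$.*

*(b) (SF) and (SK) together are equivalent to (Ex).*

*Proof.* (a) For $1/k<y-x$, let $\eta_k$ be the entry time into $(y-1/k,\infty)$. Then $\eta_k\uparrow\eta\le T_y$. On $\{\eta<\infty\}$ we have $X_{\eta_k-}\le y-1/k\le X_{\eta_k}$, so (SF) gives $X_{\eta_k}\le y$. Quasi-left-continuity gives $X_\eta=y$. Hence $\eta_k\uparrow T_y$, which proves the first claim. By that claim the $T_{y_n}$ increase and are at most $T_y$. For each $k$ they are eventually at least $\eta_k$, which proves the second.

(b) Assume (SF) and (SK), and let $\tau_I<\infty$. Since $K_I$ is compact, (SK) gives $\tau_I<\zeta$. By (a), $X_{\tau_I}$ does not lie beyond an endpoint of $I$.

Conversely, assume (Ex), and fix a countable dense set $D\subset E$. Suppose a path violates (SF) or (SK) at time $t$. Then some window $I$ with finite endpoints in $D$ satisfies $X_{t-}\in I$ and $X_t\notin K_I$. The path stays in $I$ during $[q,t)$ for some rational $q<t$. For each of the countably many pairs $(I,q)$, this has probability zero by (Ex) and the Markov property at $q$. ∎

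**Lemma 2.** *For an SFH, every $h_I$ is bounded, and a scale function exists.*

*Proof.* By symmetry, suppose that $I$ has a finite right endpoint $b$. Let $c=\min K_I$, and choose $t>0$ with $p:=\mathbf P_c(T_b\le t)>0$. By Lemma 1(a) and the strong Markov property, $\mathbf P_x(T_b\le t)\ge p$ for all $x\in K_I$. Hence $\mathbf P_x(\tau_I>nt)\le(1-p)^n$, and $h_I\le t/p$.

For $a<b$ in $E$ and $x\in E\cap[a,b]$, put $p_{ab}(x)=\mathbf P_x(T_b<T_a)$. By (Ex) and the bound just proved, $1-p_{ab}(x)=\mathbf P_x(T_a<T_b)$.

Put $e(x,y)=\mathbf E_xe^{-T_y}$, which lies in $(0,1)$ for $x\ne y$. If $p_{ab}(x)=0$ with $a<x<b$, then
$$e(x,b)=e(x,a)\,e(a,b)=e(x,a)\,e(a,x)\,e(x,b),$$
which is impossible. By symmetry, $0<p_{ab}(x)<1$.

For $x\in[a',b']\subset[a,b]$, the strong Markov property gives
$$p_{ab}(x)=p_{ab}(a')+\big(p_{ab}(b')-p_{ab}(a')\big)\,p_{a'b'}(x).$$
Taking $a'=a$ shows that $p_{ab}$ is strictly increasing. The identity also shows that these functions agree up to increasing affine maps. Normalized to equal $0$ and $1$ at two fixed points, they patch together to a strictly increasing $s$ satisfying (1).

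If $a<x<y_n\uparrow y$ in $E$, Lemma 1(a) gives $p_{ay_n}(x)\to p_{ay}(x)$. By (1), $s(y_n)\to s(y)$. Right-continuity is symmetric. ∎

The sets $E\cap[a,b]$ with $a,b\in E$ are compact. So $s$ is a homeomorphism onto a state space of the same kind, and $s(X)$ is an SFH on natural scale.

## 3. The resolvent equation

In this section $X$ is an SFH on natural scale.

**Lemma 3.** *Let $I$ be a window and $v:E\to\mathbb R$. Suppose that $v(x)\ge\mathbf E_xv(X_{\tau_{I'}})$ for all windows $I'\subset I$ and all $x\in E\cap I'$. Then $\bar v$ is concave on $I$.*

*Proof.* By (1), the hypothesis for bounded $I'$ is the three-point concavity inequality on $K_I$. Linear interpolation preserves it. If $I$ is unbounded to the left, the hypothesis for $I'=(-\infty,b)$ reads $v(x)\ge v(b)$. So $v$ is nonincreasing on $K_I$, and its constant continuation to the left remains concave. The other half-line is symmetric. ∎

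For windows $I'\subset I$, the strong Markov property gives
$$h_I(x)-\mathbf E_xh_I(X_{\tau_{I'}})=h_{I'}(x)\ge0\qquad(x\in K_{I'}).\tag{4}$$
Thus $\bar h_I$ is concave on $I$. By (1), the expectation in (4) is affine in $x$, and it is constant if $I'$ is unbounded. So $\bar h_I-\bar h_{I'}$ is affine on $I'$. Therefore (2) consistently defines a positive Radon measure $\mu$ on $J$, and $\mu$ vanishes on the gaps.

For $\alpha>0$ and $f\in C_c(E)$, consider the following problem for a continuous function $w$ on $J$:
$$\tfrac12w''=(\alpha w-f)\,\mu\ \text{ on }J,\qquad \frac{w(x)}{1+|x|}\to0\ \text{ at both ends of }J.\tag{P}$$
An endpoint that belongs to $E$ is interior to $J$, so reflection there needs no separate condition.

**Lemma 4.** *If $f=0$ $\mu$-a.e., every solution of (P) is constant. Consequently, if $\mu\ne0$, then (P) has at most one solution for each $f$.*

*Proof.* Since $w''=2\alpha w\mu$, the function $|w|$ is convex on every interval where $w\ne0$. It is therefore convex on $J$. Otherwise it would exceed one of its chords on a maximal open interval. There it would be positive, hence convex, and it would equal the chord at both ends, a contradiction.

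For $x<y<z$, convexity gives
$$|w(y)|\le|w(x)|+(y-x)\frac{|w(z)|}{z-x}.$$
Letting $z$ tend to the right end of $J$ gives $|w(y)|\le|w(x)|$. The left end gives the reverse inequality. So $|w|$, and hence $w$, is constant. The equation now reads $w\mu=0$. Apply this to the difference of two solutions to get uniqueness. ∎

**Proposition 5.** *The measure $\mu$ has support $E$, and $\overline{R_\alpha f}$ is the unique solution of (P).*

*Proof.* Put $u=R_\alpha f$ and $g=f-\alpha u$. Both are bounded. For each window $I'$ we have Dynkin's formula
$$u(x)-\mathbf E_xu(X_{\tau_{I'}})=\mathbf E_x\int_0^{\tau_{I'}}g(X_t)\,dt.\tag{5}$$
To obtain it, write $u=R_\beta(g+\beta u)$ by the resolvent identity, split the integral at $\tau_{I'}$, and let $\beta\downarrow0$ using Lemma 2.

*The equation.* Let $I$ be a window with $c\le g\le C$ on $E\cap I$. By (4) and (5), both $u-ch_I$ and $Ch_I-u$ satisfy the hypothesis of Lemma 3. Hence $\bar u$ is continuous on $I$, and
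$$c\mu\le-\tfrac12\bar u''\le C\mu\quad\text{on }I.\tag{6}$$
It follows that $g$ is continuous, and that $-\frac12\bar u''=\kappa\mu$ for a bounded function $\kappa$. Cover $E$ by countably many windows on which $g$ oscillates by at most $\varepsilon$. Then (6) gives $|\kappa-g|\le\varepsilon$ $\mu$-a.e. Thus $\kappa=g$, which is the equation in (P).

*The boundary condition.* At an infinite end it holds because $u$ is bounded. Suppose that $r$ is a finite end of $J$; the case of $l$ is symmetric. Choose $c\in E$ with $f=0$ to the right of $c$. For $x\in E$ with $x>c$, Lemma 1(a) gives $u(x)=u(c)\,\mathbf E_xe^{-\alpha T_c}$. When $T_c<\infty$, the path up to $T_c$ is relatively compact in $E$. Hence
$$\mathbf P_x(T_c<\infty)=\lim_{E\ni b\uparrow r}\mathbf P_x(T_c<T_b)=\frac{r-x}{r-c}.$$
So $u$, and with it $\bar u$, tends to $0$ at $r$.

*Support and uniqueness.* Suppose $f\in C_c(E)$ vanishes $\mu$-a.e. By Lemma 4 each $R_\alpha f$ is constant, and so is $f=\lim_{\alpha\to\infty}\alpha R_\alpha f$. But every nonempty open subset of $E$ supports a nonconstant $f\in C_c(E)$. Thus $\mu$ has full support, and Lemma 4 gives uniqueness. ∎

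## 4. Proof of Theorem A

By Proposition 5, two SFHs on natural scale with the same speed measure have the same resolvent on $C_c(E)$. Since $t\mapsto\mathbf E_xf(X_t)$ is right-continuous, uniqueness of Laplace transforms shows that they have the same transition function. It remains to check that $Y=Y^\mu$ is such a process.

We use the following standard facts on Brownian local time [11, VI.1–2]. It is jointly continuous. For each $y$, a.s. $L^y_\infty=\infty$ and the support of $dL^y$ is $\{t:W_t=y\}$. If $\rho$ is the exit time of $I=(a,b)$ and $x\in I$, then $\mathbf E_xL^y_\rho$ vanishes for $y\notin I$, and for $y\in I$ it equals
$$G_I(x,y)=\frac{2(x\wedge y-a)(b-x\vee y)}{b-a}.$$
For a half-line, take the monotone limit.

We also use the basic property of time changes [2, V.2]. The process $Y$ is strong Markov in the time-changed filtration, and $\gamma_\eta$ is a Brownian stopping time whenever $\eta$ is a stopping time of that filtration.

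**The clock.** The function $A$ is finite and continuous on $[0,\sigma)$. Almost surely, for all $t_1<t_2<\sigma$,
$$A_{t_1}<A_{t_2}\iff W\text{ visits }E\text{ during }(t_1,t_2).\tag{7}$$
The forward implication is clear. For the converse, take a countable dense set $D\subset E$ containing all finite gap endpoints. A nondegenerate interval that meets $E$ also meets $D$. So $W$ visits some $y\in D$ during $(t_1,t_2)$. Then $L_{t_2}-L_{t_1}$ is positive at $y$, hence on a neighbourhood of $y$, and $\mu$ charges that neighbourhood.

Brownian motion returns to its position immediately after any finite stopping time $\rho$. So (7) gives
$$A_\rho<\zeta,\quad\gamma_{A_\rho}=\rho,\quad Y_{A_\rho}=W_\rho\qquad\text{a.s. on }\{\rho<\sigma,\ W_\rho\in E\}.\tag{8}$$
In particular $Y_0=x$ under $\mathbf P_x$, for $x\in E$.

**(SF).** By (7), $Y$ is $E$-valued and càdlàg on $[0,\zeta)$, with $Y_{t-}=W_{\gamma_{t-}}$. Also by (7), $W$ avoids $E$ during $(\gamma_{t-},\gamma_t)$. The intermediate value theorem gives (SF).

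**(SK).** If $J=\mathbb R$, then $\zeta=A_\infty=\infty$. Otherwise $\sigma<\infty$, and $W_\sigma$ is an end of $J$ at which $E$ accumulates. So $W$ visits $E$ at times arbitrarily close to $\sigma$ from below. By (7), $\gamma_t\uparrow\sigma$ as $t\uparrow\zeta$, and so $Y_t\to\partial$.

**(SR).** Brownian motion hits any $y\in E$ before $\sigma$ with positive probability. By (8), $Y$ then hits $y$.

**Quasi-left-continuity.** Let $\eta_n\uparrow\eta$ be stopping times, and put $\rho=\lim\gamma_{\eta_n}$. On $\{\eta<\zeta\}$ we have $\rho<\sigma$, $A_\rho=\eta$ and $W_\rho=\lim Y_{\eta_n}\in E$. So (8) gives $Y_\eta=\lim Y_{\eta_n}$. On $\{\zeta\le\eta<\infty\}$ the same follows from (SK). Thus $Y$ is an SFH.

**Scale and speed.** Let $I$ be a window and $x\in E\cap I$. Let $\rho$ be the Brownian exit time from $I$. Then $\rho<\sigma$ and $W_\rho\in E$. By (8), $Y$ leaves $I$ at time $A_\rho$ and at the point $W_\rho$. Hence $Y$ is on natural scale, and
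$$h_I(x)=\mathbf E_xA_\rho=\int_IG_I(x,y)\,\mu(dy).$$
As a function of $x$ in the closure of $I$, the integral is continuous and vanishes at finite endpoints. It is affine on bounded gaps and constant on unbounded ones. So it equals $\bar h_I$. Since $-\frac12\partial_x^2G_I(\cdot,y)=\delta_y$, the speed measure is $\mu$. ∎

**Remark.** Start at $x$ and apply (7) and (8) to $\rho_n=\inf\{t\ge1/n:W_t=x\}$, which decrease to $0$. Then $Y$ is at $x$ at positive times tending to $0$. By Theorem A and Lemma 2, the same holds for every SFH. So defining $T_y$ with $t>0$ gives the same scale and speed. It also gives the same condition (SR), since the process can visit another point and return.

## 5. Proof of Theorem B

Write $\mathcal E_\alpha=\mathcal E+\alpha(\cdot,\cdot)_{L^2(\mu)}$.

### 5.1 The form of an SFH

Let $X$ be an SFH on natural scale with speed measure $\mu$. Let $\mathcal H$ be the space of locally absolutely continuous functions $w$ on $J$ that tend to $0$ at the finite ends of $J$ and satisfy $w'\in L^2(J)$ and $w\in L^2(\mu)$. Put
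$$Q_\alpha(v,w)=\tfrac12\int_Jv'w'\,dx+\alpha\int_Evw\,d\mu.$$
Averaging $|w(x)|\le|w(y)|+|x-y|^{1/2}\|w'\|_2$ over $y$ in a compact set of positive $\mu$-measure gives
$$|w(x)|\le C(1+|x|)^{1/2}\,Q_1(w,w)^{1/2}.\tag{9}$$
Hence $(\mathcal H,Q_\alpha)$ is a Hilbert space for $\alpha>0$. Define
$$\mathcal F^\circ=\{u:E\to\mathbb R:\ \bar u\in\mathcal H\},\qquad \mathcal E^\circ(u,u)=\tfrac12\int_J(\bar u')^2\,dx.$$

This is exactly the form described in Theorem B, with $s(x)=x$. Indeed, if $u=F|_E$, then $\bar u'$ is obtained by averaging $F'$ over each bounded gap and setting it to $0$ on unbounded gaps. Averaging does not increase the $L^2$ norm, so $\bar u\in\mathcal H$. Conversely, one may take $F=\bar u$. Splitting the integral over $E$ and the gaps gives (3).

Since $\mu$ has full support, $\mathcal F^\circ$ embeds in $L^2(\mu)$. It is dense there because it contains the restrictions of $C_c^\infty(J)$. The form is closed because, by (9), the functions $\bar u$ form a closed subspace of $\mathcal H$.

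Given $f\in C_c(E)$, the Riesz theorem provides $v\in\mathcal H$ with
$$Q_\alpha(v,w)=\int fw\,d\mu\qquad(w\in\mathcal H).$$
Testing with $w\in C_c^\infty(J)$ gives the equation in (P). The boundary condition holds by definition at finite ends and by (9) at infinite ends. So $v=\overline{R_\alpha f}$ by Proposition 5.

Thus $R_\alpha f\in\mathcal F^\circ$, and $\mathcal E^\circ_\alpha(R_\alpha f,u)=(f,u)_{L^2(\mu)}$ for all $u\in\mathcal F^\circ$. In other words, $R_\alpha$ agrees on $C_c(E)$ with the resolvent of $\mathcal E^\circ$. Therefore $X$ is $\mu$-symmetric, and its Dirichlet form is $(\mathcal E^\circ,\mathcal F^\circ)$.

### 5.2 Necessity and the representation

Let $(\mathcal E,\mathcal F)$ on $L^2(E,\mu)$ be associated with an SFH $X$. Choose a scale function, with speed measure $\nu$. By §5.1, $X$ is also $\nu$-symmetric.

**The measure.** By the strong Markov property,
$$R_1(x,B)\ge e(x,y)R_1(y,B),$$
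so all the measures $R_1(x,\cdot)$ have the same null sets. Since $R_1$ induces an injective operator on $L^2(\mu)$, a relatively compact Borel set $B$ is $\mu$-null exactly when $R_11_B=0$ $\mu$-a.e. So $\mu$ is equivalent to every $R_1(x,\cdot)$, and likewise so is $\nu$.

Put $\kappa=d\mu/d\nu$ and $\pi(dx,dy)=\nu(dx)R_1(x,dy)$. Both $\pi$ and $\kappa(x)\pi$ are symmetric, so $\kappa(x)=\kappa(y)$ $\pi$-a.e. As $\pi$ is equivalent to $\nu\otimes\nu$, the density $\kappa$ is constant.

After rescaling $s$ we therefore have $\nu=\mu$. Applying §5.1 to $s(X)$ proves the representation. For the remaining properties we may assume $s(x)=x$.

**Strict irreducibility.** By (9), every point has positive capacity. Let $S$ be an invariant set with $\mu(S)>0$, and choose a Borel set $B\subset S$ with $0<\mu(B)<\infty$. Then $R_11_B$ is positive everywhere, yet vanishes a.e. off $S$. Hence $\mu(E\setminus S)=0$.

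**The strongly local-like property.** Suppose $g=c$ on a strong neighbour of $\operatorname{supp}f$. Then $\bar g=c$ wherever $\bar f\ne0$. The derivative of an absolutely continuous function vanishes a.e. on each level set. So $\bar f'\bar g'=0$ a.e., and $\mathcal E(f,g)=0$.

### 5.3 Sufficiency

Let $(\mathcal E,\mathcal F)$ be regular, strictly irreducible and strongly local-like. Let $X$ be an associated Hunt process [5, Theorem 7.2.1]. For open $U\subset E$, put $\mathcal C_U=\mathcal F\cap C_c(U)$, and let $\mathcal F_U$ be its $\mathcal E_1$-closure. The space $\mathcal C_E$ is an algebra, and for compact $K\subset U$ there is $v\in\mathcal C_U$ with $1_K\le v\le1$ [5, §1.4].

We use four facts, valid for all regular Dirichlet forms. Here "q.e." means outside a set of zero capacity, and elements of $\mathcal F$ are taken quasi-continuous.

- **(D1)** $\mathcal F_U=\{u\in\mathcal F:u=0\text{ q.e. off }U\}$ [5, Theorem 4.4.3].
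- **(D2)** Let $v\in\mathcal C_E$, and let $\tau$ be the exit time from $U$. The $\mathcal E_1$-projection of $v$ onto $\mathcal F_U$ equals $v(x)-\mathbf E_x[e^{-\tau}v(X_\tau)]$ q.e. on $U$. The element of $(\mathcal F_U,\mathcal E_1)$ representing $w\mapsto(v,w)_{L^2(\mu)}$ equals $\mathbf E_x\int_0^\tau e^{-t}v(X_t)\,dt$ q.e. on $U$ [5, §§4.3–4.4].
- **(D3)** A Borel set $S$ is invariant if $1_Su\in\mathcal F$ and $\mathcal E(1_Su,u-1_Su)=0$ for all $u\in\mathcal F$ [5, Theorem 1.6.1].
- **(D4)** If the form is irreducible, a Borel set of positive capacity is hit with positive probability from q.e. starting point [5, Theorem 4.7.1].

**Step 1: every point has positive capacity.** For endpoints this is assumed. Suppose that $c\in E\cap(l,r)$ has capacity zero. By (D1), $\mathcal C_{E\setminus\{c\}}$ is dense in $\mathcal F$.

Put $S=E\cap(c,\infty)$. For $u\in\mathcal C_{E\setminus\{c\}}$, multiplication by a cutoff function shows that $u_1=1_Su$ and $u_2=u-u_1$ belong to $\mathcal C_E$. The open set $E\setminus\operatorname{supp}u_1$ contains $E\cap(-\infty,c]$. Since $c\in E$, it is a strong neighbour of $\operatorname{supp}u_2$. Hence $\mathcal E(u_1,u_2)=0$.

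So $u\mapsto1_Su$ is an $\mathcal E_1$-contraction on a dense subspace. By continuity, the hypothesis of (D3) holds on all of $\mathcal F$, and $S$ is invariant. But $S$ and its complement both contain nonempty open sets, so both have positive measure. This contradicts irreducibility.

Thus "q.e." means "everywhere", and (D4) gives (SR).

**Step 2: the exit property.** Let $I$ be a window, $U=E\cap I$ and $\tau=\tau_I$. Take $v\in\mathcal C_E$ with $0\le v\le1$ and $v=1$ on an open neighbourhood of $K_I$. That neighbourhood is a strong neighbour of every compact subset of $U$. So $\mathcal E(v,w)=0$ for $w\in\mathcal C_U$, and by density
$$\mathcal E_1(v,w)=(v,w)_{L^2(\mu)}\qquad(w\in\mathcal F_U).$$
The two elements of $\mathcal F_U$ in (D2) therefore coincide. Since $v=1$ on $U$, this says that
$$1-\mathbf E_x\big[e^{-\tau}v(X_\tau)\big]=1-\mathbf E_xe^{-\tau}\qquad\text{for every }x\in U.$$
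Let $v\to1_{K_I}$ pointwise along a sequence. Then $\mathbf E_x[e^{-\tau};\,X_\tau\notin K_I]=0$, which is (Ex). By Lemma 1(b), $X$ satisfies (SF) and (SK). Hence $X$ is an SFH. ∎

## References

1. S. Bhamidi, S. N. Evans, R. Peled and P. Ralph, *Brownian motion on disconnected sets, basic hypergeometric functions, and some continued fractions of Ramanujan*, arXiv:math/0509270.
2. R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
3. G. Burkhardt and U. Küchler, *The semimartingale decomposition of one-dimensional quasidiffusions with natural scale*, Stochastic Process. Appl. 25 (1987), 237–244.
4. X. Fang, J. Ying and M. Zhao, *The uniqueness of symmetrizing measure and linear diffusions*, arXiv:0908.1607.
5. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
6. K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1974.
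7. I. S. Kac and M. G. Krein, *On the spectral functions of the string*, Amer. Math. Soc. Transl. (2) 103 (1974), 19–102.
8. U. Kant, T. Klauss, J. Voigt and M. Weber, *Dirichlet forms for singular one-dimensional operators and on graphs*, J. Evol. Equ. 9 (2009), 637–659.
9. L. Li, *On generalization of quasidiffusions*, arXiv:2303.07571.
10. L. Li, *On diffusions with discontinuous scales*, arXiv:2208.02719.
11. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
12. J. Ying and M. Zhao, *The uniqueness of symmetrizing measure of Markov processes*, Proc. Amer. Math. Soc. 138 (2010), 2181–2185.
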